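\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Log}{Log}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\loc}{\mathrm{loc}}

\title{Almost laws for compact Lie groups and the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
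Let $F$ be the free group of rank two and let $G$ be a compact connected semisimple Lie group. Thom showed that a non-trivial word of $F$ can be uniformly close to the identity on $G$. Elkasapy and Thom asked how the length of such words is related to the girth of the lower central series of $F$. We answer this question in two steps. First we consider the filtration of $F$ by the order of vanishing of word maps at the identity of $G$, and we prove that a uniformly small word necessarily lies deep in it. It follows that the length of the shortest $e^{-n}$-small word and the girth of the $n$-th term agree up to logarithmic factors. Next we prove the same statement for the lower central series itself, for words which are small on a fixed ball of $\SU(d)$ with $d\geq n$, with constants independent of $d$. In particular, Elkasapy's conjecture on the lower central series is equivalent to the optimality of his almost laws in unbounded dimension.
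\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $F$ be the free group on $x$ and $y$, and let $|w|$ denote the length of $w\in F$. Let $G$ be a non-trivial compact connected semisimple Lie group, realized as a closed subgroup of a unitary group $\U(N)$. We measure the size of a word on $G$ with the operator norm:
$$\|w\|_G:=\max_{g,h\in G}\|w(g,h)-1\|.$$
Since $G$ contains non-abelian free subgroups, $\|w\|_G>0$ for $w\neq1$. Nevertheless, A.~Thom \cite{Thom} discovered that $\|w\|_G$ can be arbitrarily small. A sequence of non-trivial words with $\|w\|_G\to0$ is called an \emph{almost law} for $G$, following \cite{ABRS}. The cost of a given precision is recorded by the function
$$\ell_G(n):=\min\{|w|\ :\ w\neq1,\ \|w\|_G\leq e^{-n}\}.$$
We denote by $\delta_G$ the supremum of the numbers $\delta$ such that $\|w\|_G\leq\exp(-|w|^\delta)$ for infinitely many words $w$.

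\para{Almost laws and commutators} Let $(\Gamma_n)_{n\geq1}$ be the lower central series of $F$ and let
$$\alpha(n):=\min\{|w|\ :\ w\in\Gamma_n,\ w\neq 1\}$$
be the \emph{girth} of its $n$-th term. J.~Malestein and A.~Putman \cite{MP} proved that $\alpha(n)\geq n$. A.~Elkasapy and A.~Thom \cite{ET} showed that the limit $s:=\lim\log\alpha(n)/\log n$ exists and that $s\leq1.4411\ldots$\,. Then Elkasapy \cite{El} obtained
$$s\leq\log_\varphi2=1.4404\ldots,$$
where $\varphi$ is the golden ratio, and he conjectured that equality holds.

The commutators built in these two papers also give almost laws. Those of \cite{El} give $\delta_G\geq\log_2\varphi=0.694\ldots$ for every $G$. Recently G.~Yehuda \cite{Ye} reached $\delta_{\SO(3)}\geq0.879\ldots$\,, again with words which vanish to high order at the identity. This order of vanishing is the \emph{cancellation degree} of G.~Kuperberg \cite{Ku}. Linear upper bounds for it in terms of the length are discussed by D.~Keren in \cite{Ke}.

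In each of these constructions the estimate for $\|w\|_G$ is derived from the particular recursion defining $w$, and nothing is said about an arbitrary almost law. Elkasapy and Thom close \cite[Section 5.2]{ET} with two problems.
\begin{enumerate}
\item[(1)] Find a direct relationship between the growth of $\alpha(n)$ and the asymptotics of almost laws.
\item[(2)] Decide whether the exponent of almost laws can be taken arbitrarily close to $1$, or even equal to $1$.
\end{enumerate}
We solve the first problem. We do not solve the second one, but we show that it is equivalent to a purely algebraic question.

\para{The filtration defined by a compact group} For $w\neq1$, let $\ord_G(w)$ be the order of vanishing of the word map $w:G\times G\to G$ at $(1,1)$. The subgroups
$$K^G_n:=\{w\in F\ :\ \ord_G(w)\geq n\}$$
form an $N$-series of $F$, which we call the \emph{$G$-filtration}. Its terms contain those of the lower central series, but the two filtrations are not cofinal (Proposition \ref{prop:notcofinal}). Let $\alpha_G(n)$ be the girth of $K_n^G$. Throughout we write $\Log t:=\max(1,\log t)$. Corollary \ref{cor:word} and Theorem \ref{thm:fixed} give the following result.

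\para{Theorem A} \emph{There is a constant $C$, depending only on $G\subseteq\U(N)$, with the following properties.
\begin{enumerate}
\item[\emph{(i)}] Every word $w\neq1$ satisfies
$$\|w\|_G\geq\Big(\frac{k}{C|w|}\Big)^{2k},\qquad\text{where }k=\ord_G(w).$$
\item[\emph{(ii)}] For every $n\geq1$, the ratios $a=\alpha_G(n)/n$ and $b=\ell_G(n)/n$ satisfy
$$b\leq C\,a\Log^2a\qquad\text{and}\qquad a\leq C\,b\Log^2b.$$
\end{enumerate}}

Thus a word cannot be uniformly small for merely numerical reasons: it has to satisfy exact algebraic identities at the identity of $G$. The loss in (ii) depends only on the ratios $a$ and $b$, so it disappears in the linear regime. In Corollary \ref{cor:exponents} we deduce the following.

\para{Theorem B} \emph{The limits
$$s_G:=\lim_{n\to\infty}\frac{\log\alpha_G(n)}{\log n}\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\log\ell_G(n)}{\log n}$$
exist, and both are equal to $1/\delta_G$. They depend only on the Lie algebra of $G$, and $1\leq s_{\SU(2)}\leq s_G\leq s$. Moreover, the following conditions are equivalent:
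\begin{enumerate}
\item[\emph{(i)}] for some $c>0$, infinitely many words satisfy $\|w\|_G\leq e^{-c|w|}$;
\item[\emph{(ii)}] for some $c>0$, infinitely many words satisfy $\ord_G(w)\geq c|w|$.
\end{enumerate}}

\para{Relation with the lower central series} The lower central series appears when the dimension is allowed to grow. A non-trivial word cannot be small on all of $\SU(d)$ for every $d$, because $F$ is residually finite. We therefore restrict to a ball of fixed radius. Let $\g$ be the Lie algebra of $G$ and set
$$\|w\|_G^{\loc}:=\max\big\{\|w(e^A,e^B)-1\|\ :\ A,B\in\g,\ \|A\|,\|B\|\leq1/4\big\}.$$
Define $\ell_G^{\loc}(n)$ as $\ell_G(n)$, using $\|w\|^{\loc}_G$ instead of $\|w\|_G$. For a fixed group this changes nothing, since Theorem A also holds for these local quantities. In Theorem \ref{thm:lcs} we prove the following.

\para{Theorem C} \emph{There is an absolute constant $C$ such that, for all $n\geq1$ and all $d\geq\max(n,2)$, the ratios $a=\alpha(n)/n$ and $b=\ell^{\loc}_{\SU(d)}(n)/n$ satisfy
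$$b\leq C\,a\Log^2a\qquad\text{and}\qquad a\leq C\,b\Log^2b.$$
The first inequality is realized by a single word which works for every $d$.}

\medskip

So the best exponent of almost laws which are uniform in the dimension is exactly $1/s$. Elkasapy's conjecture holds if and only if this exponent is $\log_2\varphi$. If the conjecture is true, then Yehuda's theorem shows that some lower bound on $d$ is needed in Theorem C.

\para{Finite nilpotent quotients} Following K.~Bou-Rabee \cite{BR}, let $R(L)$ be the least integer such that every non-trivial word of length at most $L$ survives in a nilpotent quotient of $F$ of order at most $R(L)$. Lower bounds for $R(L)$ are obtained in \cite{BR,ET} from the lower central series. In Theorem \ref{thm:finite} we show that almost laws bound it from above.

\para{Theorem D} \emph{For every $G$ we have
$$\frac1s\leq\liminf_{L\to\infty}\frac{\log\log R(L)}{\log L}\leq\limsup_{L\to\infty}\frac{\log\log R(L)}{\log L}\leq\delta_G.$$}

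The proofs rest on two observations. The leading term of a word map has \emph{integer} coefficients in suitable coordinates, so it is not too small. On the other hand, along a pair of one-parameter subgroups the word map is an entire function of exponential type, so its Taylor coefficients are small as soon as it is small on an interval. Playing integrality against a complex-analytic estimate is a classical method; we know it from the work of P.~Borwein, T.~Erd\'elyi and G.~K\'os on polynomials with restricted coefficients \cite{BEK}. Almost laws are combined with arithmetic, for a different purpose, by L.~Chen, S.~Hurtado and H.~Lee \cite{CHL}. The passage from high order to small norm follows the substitution method of \cite{Thom,ET}. What is new here is the converse passage, and its uniformity in the dimension.

The paper is organized as follows. Section \ref{sec2} introduces the $G$-filtration and compares it with the lower central series. Section \ref{sec3} bounds leading terms from below. Section \ref{sec4} contains the analytic estimates and the proofs of Theorems A and B. Theorems C and D are proved in Section \ref{sec5}.

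\para{Reading guide} The proof of Theorem C uses no structure theory of Lie algebras. A reader interested only in this result may skip subsections \ref{sub:compare} and \ref{sub:chev}.

\para{Notations and conventions} We write $[g,h]=ghg^{-1}h^{-1}$. The letter $n$ always denotes a positive integer, and $\|\cdot\|$ applied to a matrix is the operator norm. The Lie algebra $\g$ consists of skew-Hermitian matrices, and $\g_{\mathbb C}=\g+i\g$ is a complex semisimple Lie algebra of $N\times N$ matrices. The value of the constant $C$ may change from one line to the next.

\section{Filtrations of the free group}\label{sec2}

In this section we recall the tools that we need about words, we define the $G$-filtration and we study its girth.

\subsection{Preliminaries} Let $\theta:F\to\mathbb Q\langle\!\langle X,Y\rangle\!\rangle$ be the multiplicative map defined by $\theta(x)=e^X$ and $\theta(y)=e^Y$. Write
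$$\theta(w)=1+\sum_{j\geq1}\theta_j(w),$$
with $\theta_j(w)$ homogeneous of degree $j$. The sum of the absolute values of the coefficients of $\theta_j(w)$ is at most the coefficient of $t^j$ in $e^{|w|t}$. Hence, for matrices $A$ and $B$ of norm at most $\rho$,
\begin{equation}\label{eq:coef}
\|\theta_j(w)(A,B)\|\leq\frac{(\rho|w|)^j}{j!}.
\end{equation}

The \emph{depth} $\dep(w)$ of $w\neq1$ is the largest $k$ such that $w\in\Gamma_k$. By Magnus's theorem \cite[Chapter 5]{MKS}, the expansion given by $x\mapsto1+X$ and $y\mapsto1+Y$ sends a word of depth $k$ to a series whose first non-constant term has degree $k$. The substitution $X\mapsto e^X-1$, $Y\mapsto e^Y-1$ does not change this term. Therefore $\theta_j(w)=0$ for $j<k$, and $\theta_k(w)$ is a non-zero polynomial with integer coefficients.

Two non-commuting elements $u,v\in F$ freely generate a free group, so $w(u,v)\neq1$ whenever $w\neq1$. We produce such pairs in two ways.

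\begin{lemma}\label{lem:conj}
Every $u\neq1$ has a conjugate $v$ such that $|v|\leq|u|+2$ and $uv\neq vu$.
\end{lemma}

\begin{proof}
One of the two generators, say $z$, does not commute with $u$. Centralizers of non-trivial elements of $F$ are malnormal, so $v=zuz^{-1}$ does not commute with $u$.
\end{proof}

Set $u_0=x$, $v_0=y$ and
$$u_{j+1}=[u_j,v_j],\qquad v_{j+1}=[u_j,v_j^{-1}].$$

\begin{lemma}\label{lem:contract}
The words $u_j$ and $v_j$ do not commute, have length at most $4^j$ and belong to $\Gamma_{2^j}$. If $g$ and $h$ are unitary matrices with $\|g-1\|,\|h-1\|\leq1/4$, then
$$\|u_j(g,h)-1\|,\ \|v_j(g,h)-1\|\ \leq\ \tfrac12\,2^{-2^j}.$$
\end{lemma}

\begin{proof}
The words $[x,y]$ and $[x,y^{-1}]$ are not proper powers, and they are neither equal nor inverse to each other. So they do not commute, and the first assertions follow by induction. For unitary matrices we have
\begin{equation}\label{eq:comm}
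\|[g,h]-1\|=\|(g-1)(h-1)-(h-1)(g-1)\|\leq2\|g-1\|\,\|h-1\|.
\end{equation}
If $\varepsilon_j$ is the larger of the two norms in the statement, then $2\varepsilon_0\leq1/2$ and $2\varepsilon_{j+1}\leq(2\varepsilon_j)^2$, which gives the estimate.
\end{proof}

\subsection{The $G$-filtration} An \emph{$N$-series} of $F$ is a descending chain of subgroups $F=K_1\supseteq K_2\supseteq\cdots$ such that $[K_i,K_j]\subseteq K_{i+j}$ for all $i,j\geq1$.

\begin{definition}
For $k\geq1$, let $K^G_k$ be the set of words $w$ such that $\theta_j(w)$ vanishes on $\g\times\g$ for $1\leq j<k$. Equivalently,
$$w(e^{tA},e^{tB})=1+O(t^k)\quad\text{as }t\to0,\quad\text{for all }A,B\in\g.$$
We set $\ord_G(w)=\sup\{k:w\in K_k^G\}$, and we denote by $\alpha_G(k)$ the length of the shortest non-trivial element of $K_k^G$.
\end{definition}

\begin{proposition}\label{prop:filtration}
The $G$-filtration has the following properties.
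\begin{enumerate}
\item[\emph{(i)}] It is an $N$-series of $F$, and $\Gamma_k\subseteq K_k^G$ for every $k$.
\item[\emph{(ii)}] $\bigcap_kK_k^G=\{1\}$.
\item[\emph{(iii)}] It depends only on $\g$, and $K^G_k\subseteq K_k^{\SU(2)}$ for every $k$.
\item[\emph{(iv)}] If $w\in K_k^G$ and $u,v\in K_m^G$, then $w(u,v)\in K^G_{km}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (i) follows from the second form of the definition and from (\ref{eq:comm}). A word lying in every $K_k^G$ is a law of $G$, since the exponential map of $G$ is onto. As $G$ contains a non-abelian free subgroup, we get (ii). For small $t$, the element $\log w(e^{tA},e^{tB})\in\g$ is given by the Baker--Campbell--Hausdorff series, and it vanishes to the same order as $w(e^{tA},e^{tB})-1$. Since $\g$ contains a copy of $\mathfrak{su}(2)$, this proves (iii). Finally, for small $t$ the values of $u$ and $v$ at $(e^{tA},e^{tB})$ are exponentials of elements of $\g$ of norm $O(t^m)$. Hence (iv) follows from (\ref{eq:coef}).
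\end{proof}

Notice that the lower central series also satisfies (iv), because $\Gamma_k(\Gamma_m)\subseteq\Gamma_{km}$. The next lemma is \cite[Lemma 2.1]{ET} in the case of $\alpha$, and the argument is the same for $\alpha_G$.

\begin{lemma}\label{lem:submult}
Let $\beta$ be one of the functions $\alpha$ and $\alpha_G$. For all $k,m\geq1$ we have
$$\beta(m)\leq4m^2\qquad\text{and}\qquad\beta(km)\leq\beta(k)\big(\beta(m)+2\big).$$
Moreover, $\log\beta(n)/\log n$ converges as $n\to\infty$.
\end{lemma}

\begin{proof}
For the first inequality, take $u_j$ with $m\leq2^j<2m$. For the second, let $w$ and $u$ realize $\beta(k)$ and $\beta(m)$, take $v$ from Lemma \ref{lem:conj} and consider $w(u,v)$. Thus the non-decreasing function $\beta+2$ is submultiplicative. For fixed $m\geq2$ it follows that $\beta(n)+2\leq(\beta(m)+2)^{\lceil\log_mn\rceil}$. Hence $\log(\beta(n)+2)/\log n$ converges to its infimum over $n\geq2$.
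\end{proof}

\subsection{Comparison with the lower central series}\label{sub:compare} We shall see in Proposition \ref{prop:shift} that $K_k^{\SU(d)}=\Gamma_k$ for $k\leq d$. For a fixed group the situation is different. The following result is not needed later, but it explains why the $G$-filtration has to be introduced.

\begin{proposition}\label{prop:notcofinal}
There is an integer $m$, depending on $G$, such that every $K_k^G$ contains a word of depth $m$.
\end{proposition}

\begin{proof}
Let $\mathfrak L=\bigoplus_m\mathfrak L_m$ be the free Lie algebra over $\mathbb Q$ on $X$ and $Y$, and fix a rational form of $\g_{\mathbb C}$. The dimension of $\mathfrak L_m$ grows exponentially with $m$. The dimension of the space of homogeneous polynomial maps of degree $m$ from pairs of elements of the rational form to itself grows polynomially. Hence some non-zero $P\in\mathfrak L_m$ vanishes on $\g_{\mathbb C}\times\g_{\mathbb C}$.

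Let $k>m$. The map $\theta$ identifies $\exp(\mathfrak L/\mathfrak L_{\geq k})$ with the Malcev completion of $F/\Gamma_k$. So there are a word $w$ and an integer $q\geq1$ such that $\theta(w)\equiv\exp(qP)$ modulo terms of degree at least $k$. This word has depth $m$ and belongs to $K_k^G$.
\end{proof}

\section{Leading terms of word maps}\label{sec3}

For $w\in F$ and $k\geq1$, set
$$M^G_k(w):=\max\big\{\|\theta_k(w)(A,B)\|\ :\ A,B\in\g,\ \|A\|,\|B\|\leq1\big\}.$$
The aim of this section is to bound $M_k^G(w)$ from below when $k=\ord_G(w)$. The bound is exponential in $k$ and does not involve the length of $w$.

\subsection{Passing to complex matrices} The following lemma allows us to test leading terms on matrices which are not skew-Hermitian.

\begin{lemma}\label{lem:complex}
If $Z_1,Z_2\in\g_{\mathbb C}$ have norm at most $\rho$, then
$$\|\theta_k(w)(Z_1,Z_2)\|\leq(2\rho)^kM_k^G(w).$$
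\end{lemma}

\begin{proof}
Write $Z_j=A_j+iB_j$ with $A_j,B_j\in\g$. For real $t$, the matrix
$$Z_j(t):=\tfrac12\big(e^{-it}Z_j-e^{it}Z_j^*\big)=A_j\cos t+B_j\sin t$$
belongs to $\g$ and has norm at most $\rho$. So the trigonometric polynomial $\theta_k(w)(Z_1(t),Z_2(t))$ is bounded by $\rho^kM_k^G(w)$. Its coefficient of $e^{-ikt}$ is $2^{-k}\theta_k(w)(Z_1,Z_2)$.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $w\neq1$ have depth $k<d$. Then
$$M_k^{\SU(d)}(w)\geq2^{-k}.$$
In particular, $\ord_{\SU(d)}(w)=k$.
\end{proposition}

\begin{proof}
Choose a monomial $T_1\cdots T_k$, with $T_i\in\{X,Y\}$, whose coefficient in $\theta_k(w)$ is a non-zero integer. In terms of matrix units, set
$$Z_1=\sum_{i\,:\,T_i=X}E_{i,i+1}\qquad\text{and}\qquad Z_2=\sum_{i\,:\,T_i=Y}E_{i,i+1}.$$
These are traceless $d\times d$ matrices of norm at most $1$. The $(1,k+1)$ entry of $\theta_k(w)(Z_1,Z_2)$ is the chosen coefficient. We conclude by Lemma \ref{lem:complex}.
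\end{proof}

\subsection{Integral coordinates}\label{sub:chev} When $\ord_G(w)>\dep(w)$, the leading term on $G$ is a higher term of $\theta(w)$, and the coefficients of such a term have denominators. We remove them by changing coordinates on the group.

Fix a Chevalley basis $b_1,\ldots,b_r$ of $\g_{\mathbb C}$, consisting of root vectors and of the simple coroots. We use the following result \cite[\S2]{St}: every finite-dimensional $\g_{\mathbb C}$-module contains a lattice which is stable under $b^m/m!$ for all root vectors $b$ of the basis and all $m\geq0$, and which is the direct sum of its weight components. Take such a lattice in $\mathbb C^N$. In this subsection, matrix entries always refer to a basis of the lattice made of weight vectors.

Set $\phi_j(t)=\exp(tb_j)$ if $b_j$ is a root vector, and $\phi_j(t)=\exp(\log(1+t)\,b_j)$ if $b_j$ is a coroot. In the first case the entries of $\phi_j(t)$ are in $\mathbb Z[t]$. In the second case $\phi_j(t)$ is diagonal, and its diagonal entries are integer powers of $1+t$. Therefore
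\begin{equation}\label{eq:chart}
\phi(\mathbf t):=\phi_1(t_1)\cdots\phi_r(t_r)\in\GL_N\big(\mathbb Z[[t_1,\ldots,t_r]]\big),\qquad\phi(\mathbf 0)=1.
\end{equation}
Put $b(\mathbf t)=\sum_jt_jb_j$.

\begin{lemma}\label{lem:integral}
Let $w\neq1$ and $k=\ord_G(w)$. Then
$$w\big(\phi(\mathbf s),\phi(\mathbf t)\big)=1+\theta_k(w)\big(b(\mathbf s),b(\mathbf t)\big)+(\text{terms of degree}>k).$$
The entries of $\theta_k(w)(b(\mathbf s),b(\mathbf t))$ are polynomials with integer coefficients, and they are not all zero.
\end{lemma}

\begin{proof}
By the Baker--Campbell--Hausdorff formula, $\phi(\mathbf t)=\exp\psi(\mathbf t)$, where $\psi(\mathbf t)$ is a power series with coefficients in $\g_{\mathbb C}$ and with lowest term $b(\mathbf t)$. For $j<k$, the polynomial map $\theta_j(w)$ vanishes on $\g\times\g$, hence on $\g_{\mathbb C}\times\g_{\mathbb C}$, hence on $(\psi(\mathbf s),\psi(\mathbf t))$. This gives the formula. Its left-hand side has integer coefficients by (\ref{eq:chart}). The term of degree $k$ is non-zero by the definition of $k$.
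\end{proof}

\begin{proposition}\label{prop:leading}
There is a constant $c\in(0,1]$ such that every $w\neq1$ satisfies $M_k^G(w)\geq c^k$, where $k=\ord_G(w)$.
\end{proposition}

\begin{proof}
Choose $C_1,C_2\geq1$ such that the entries of any matrix $Z$ are at most $C_1\|Z\|$ in absolute value, and such that $\|b(\mathbf t)\|\leq C_2$ when all $|t_j|=1$. A non-zero polynomial with integer coefficients has absolute value at least $1$ somewhere on the unit torus. By Lemmas \ref{lem:integral} and \ref{lem:complex}, we obtain $1\leq C_1(2C_2)^kM_k^G(w)$. We can take $c=1/(2C_1C_2)$.
\end{proof}

\section{Almost laws and the $G$-filtration}\label{sec4}

We now compare the norm of a word with its position in the filtration. We treat the two directions separately, and we keep track of the constants in view of Section \ref{sec5}.

\subsection{Small words are deep} The next statement is the analytic core of the paper.

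\begin{proposition}\label{prop:analytic}
Let $w$ be a word of length $L\geq1$. Suppose that $M_k^G(w)\geq c^k$ for some $k\geq1$ and some $c\in(0,1]$. Then $k\leq eL/c$ and
$$\|w\|^{\loc}_G\geq\Big(\frac{c^2k}{27L}\Big)^{2k}.$$
\end{proposition}

\begin{proof}
By (\ref{eq:coef}) we have $c^k\leq L^k/k!\leq(eL/k)^k$, whence the first inequality. Set
$$\varepsilon=\|w\|_G^{\loc}\qquad\text{and}\qquad\rho=\frac{ck}{4eL},$$
so that $\rho\leq1/4$ and $\rho L\leq k/4$. Take $A,B\in\g$ of norm at most $1$ with $\|\theta_k(w)(A,B)\|\geq c^k$, and consider the entire function
$$f(z)=w(e^{zA},e^{zB})-1=\sum_{j\geq1}\theta_j(w)(A,B)\,z^j.$$
We have $\|f\|\leq\varepsilon$ on the interval $[-\rho,\rho]$. Since $A$ and $B$ are skew-Hermitian, the matrices $e^{\pm zA}$ and $e^{\pm zB}$ have norm at most $e^{|\operatorname{Im}z|}$. Hence $\|f(z)\|\leq2e^{L|\operatorname{Im}z|}$ for all $z$.

Consider the function $\zeta\mapsto f\big(\rho(\zeta+\zeta^{-1})/2\big)$. It is bounded by $\varepsilon$ on the circle $|\zeta|=1$ and by $2e^{2\rho L}$ on the circle $|\zeta|=4$. We apply Hadamard's three-circle theorem to its coefficients on pairs of unit vectors, and we find that it is bounded by $\sqrt{2\varepsilon}\,e^{\rho L}$ on the circle $|\zeta|=2$.

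The image of this last circle is an ellipse which surrounds the disk $|z|<3\rho/4$. The maximum principle and Cauchy's inequality give
$$c^k\leq\sqrt{2\varepsilon}\,e^{\rho L}\Big(\frac4{3\rho}\Big)^k\leq\sqrt{2\varepsilon}\,\Big(\frac{16\,e^{5/4}L}{3ck}\Big)^k.$$
Since $16\sqrt2\,e^{5/4}/3<27$, the result follows.
\end{proof}

Together with Proposition \ref{prop:leading}, this proves Theorem A (i).

\begin{corollary}\label{cor:word}
There is a constant $C$ such that every $w\neq1$ satisfies
$$k\leq C|w|\qquad\text{and}\qquad\|w\|_G\geq\|w\|_G^{\loc}\geq\Big(\frac k{C|w|}\Big)^{2k},$$
where $k=\ord_G(w)$.
\end{corollary}

The following lemma converts an inequality of this form into a bound for the girth.

\begin{lemma}\label{lem:convert}
Let $\beta$ be one of the functions $\alpha$ and $\alpha_G$. Let $k,n,L$ be positive integers and let $D>0$. Suppose that
$$\beta(k)\leq L\qquad\text{and}\qquad\Big(\frac k{DL}\Big)^{2k}\leq e^{-n}.$$
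Then
$$k\geq\frac{n}{16\Log(DL/n)}\qquad\text{and}\qquad\beta(n)\leq1734\,L\Log^2(DL/n).$$
\end{lemma}

\begin{proof}
Set $\kappa=k/n$. The second hypothesis reads
$$1\leq2\kappa\log(DL/n)+2\kappa\log(1/\kappa).$$
If $\kappa\geq1/16$, the first inequality is clear. Otherwise $2\kappa\log(1/\kappa)\leq(\log16)/8<1/2$, so $4\kappa\log(DL/n)\geq1$ and the first inequality holds again.

Now let $m=\lceil n/k\rceil\leq17\Log(DL/n)$. By Lemma \ref{lem:submult},
$$\beta(n)\leq\beta(km)\leq L(4m^2+2)\leq6m^2L,$$
which gives the second inequality.
\end{proof}

\subsection{Deep words give small words} A word of high order is only small very close to the identity, so we first substitute words which contract a fixed ball.

\begin{proposition}\label{prop:upper}
Let $w\neq1$ be a word of length $L$.
\begin{enumerate}
\item[\emph{(i)}] If $w\in\Gamma_n$, there is a word $w'\neq1$ with $|w'|\leq CL\Log^2(L/n)$ such that
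$$\|w'(g,h)-1\|\leq e^{-n}$$
for all unitary matrices $g,h$ of any size with $\|g-1\|,\|h-1\|\leq1/4$. Here $C$ is an absolute constant.
\item[\emph{(ii)}] If $w\in K_n^G$, there is a word $w''\neq1$ with $|w''|\leq CL\Log^2(L/n)$ and $\|w''\|_G\leq e^{-n}$. Here $C$ depends only on $G\subseteq\U(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<\rho\leq1$, a unitary matrix within distance $\rho/2$ of the identity is the exponential of a skew-Hermitian matrix of norm at most $\rho$. There is $\rho_0\in(0,1]$ such that, for $\rho\leq\rho_0$ and for elements of $G$, this logarithm belongs to $\g$. In case (i) we simply put $\rho_0=1$. Set
$$\rho=\min\Big(\rho_0,\frac n{e^2L}\Big).$$
Let $A$ and $B$ have norm at most $\rho$, and in case (ii) assume that they belong to $\g$. Then $\theta_j(w)(A,B)=0$ for $j<n$. As $\rho L\leq n$, we get from (\ref{eq:coef})
\begin{equation}\label{eq:tail}
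\|w(e^A,e^B)-1\|\leq\sum_{j\geq n}\frac{(\rho L)^j}{j!}\leq\Big(\frac{\rho L}n\Big)^n\sum_{j\geq n}\frac{n^j}{j!}\leq\Big(\frac{e\rho L}n\Big)^n\leq e^{-n}.
\end{equation}
Let $j\geq0$ be minimal such that $2^{-2^j}\leq\rho$. Then $4^j\leq C\Log^2(L/n)$, where $C$ depends only on $\rho_0$. Set $w'=w(u_j,v_j)$. By Lemma \ref{lem:contract} and (\ref{eq:tail}), this word is non-trivial and $\|w'(g,h)-1\|\leq e^{-n}$ whenever $\|g-1\|,\|h-1\|\leq1/4$. In case (ii) we require here that $g,h\in G$. This proves (i).

For (ii) we use Thom's theorem \cite{Thom}: for every $N$ and every $\varepsilon>0$, there is a word $p\neq1$ such that $\|p(g,h)-1\|\leq\varepsilon$ for all $g,h\in\U(N)$. Fix such a word for $\varepsilon=1/4$, and let $q$ be the conjugate of $p$ given by Lemma \ref{lem:conj}. Then $w''=w'(p,q)$ has the required properties.
\end{proof}

\subsection{Comparison of the two growth functions} We can now prove Theorem A (ii), together with its local version.

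\begin{theorem}\label{thm:fixed}
There is a constant $C$ with the following property. Let $n\geq1$, let $a=\alpha_G(n)/n$, and let $b$ be either $\ell_G(n)/n$ or $\ell_G^{\loc}(n)/n$. Then
$$b\leq C\,a\Log^2a\qquad\text{and}\qquad a\leq C\,b\Log^2b.$$
\end{theorem}

\begin{proof}
We have $\ell_G^{\loc}(n)\leq\ell_G(n)$. So the first inequality is Proposition \ref{prop:upper} (ii), applied to a word realizing $\alpha_G(n)$.

For the second, let $w\neq1$ be a word of length $L=bn$ with $\|w\|_G^{\loc}\leq e^{-n}$, and let $k=\ord_G(w)$. Then $\alpha_G(k)\leq L$. By Corollary \ref{cor:word}, Lemma \ref{lem:convert} applies with $\beta=\alpha_G$ and with $D$ depending only on $G\subseteq\U(N)$. It gives $a\leq1734\,b\Log^2(Db)$, and $\Log(Db)\leq C\Log b$.
\end{proof}

\begin{corollary}\label{cor:exponents}
Theorem B holds.
\end{corollary}

\begin{proof}
The limit $s_G$ exists by Lemma \ref{lem:submult}. Proposition \ref{prop:filtration} shows that it depends only on $\g$ and that $s_{\SU(2)}\leq s_G\leq s$. Corollary \ref{cor:word} gives $s_{\SU(2)}\geq1$. Since $\alpha_G(n)\leq4n^2$, the logarithmic factors in Theorem \ref{thm:fixed} are $n^{o(1)}$. Hence $\log\ell_G(n)/\log n\to s_G$.

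If $0<\delta<1/s_G$, then for large $n$ a word realizing $\ell_G(n)$ satisfies $|w|^\delta\leq n$. There are infinitely many such words, because $\|w\|_G>0$ for $w\neq1$. Thus $\delta_G\geq1/s_G$. Conversely, let $\delta>0$. If $w\neq1$ satisfies $\|w\|_G\leq\exp(-|w|^\delta)$ and $n=\lfloor|w|^\delta\rfloor$, then $\ell_G(n)\leq(n+1)^{1/\delta}$. If this happens for infinitely many $w$, then $s_G\leq1/\delta$. So $\delta_G=1/s_G$.

Finally, condition (i) of Theorem B means that $\liminf\ell_G(n)/n<\infty$, and condition (ii) means that $\liminf\alpha_G(n)/n<\infty$. These are equivalent by Theorem \ref{thm:fixed}.
\end{proof}

\begin{remark}
By Theorem B, problem (2) of the introduction asks whether $s_G=1$, and whether $\alpha_G(n)=O(n)$ for infinitely many $n$. Both are questions about exact identities of word maps in the formal group of $G$. Yehuda's theorem gives $s_{\SU(2)}<1.138$, and the linear bound of Corollary \ref{cor:word} is the only lower bound that we obtain.
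\end{remark}

\section{Almost laws and the lower central series}\label{sec5}

\subsection{Estimates which are uniform in the dimension} The constant in Proposition \ref{prop:analytic} does not depend on the group. Combining it with Proposition \ref{prop:shift}, we obtain Theorem C in the following more precise form.

\begin{theorem}\label{thm:lcs}
Let $n\geq1$ and $d\geq2$.
\begin{enumerate}
\item[\emph{(i)}] If $w\neq1$ and $\|w\|^{\loc}_{\SU(d)}\leq e^{-n}$, then
$$\dep(w)\geq\min\Big(d,\ \frac n{16\Log(108|w|/n)}\Big).$$
\item[\emph{(ii)}] Let $a=\alpha(n)/n$ and $b=\ell^{\loc}_{\SU(d)}(n)/n$. Then $b\leq C\,a\Log^2a$, and this bound is realized by a word which does not depend on $d$. If $d\geq n$, then also $a\leq C\,b\Log^2b$. Here $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w$ be as in (i), and set $L=|w|$ and $k=\dep(w)$. Suppose that $k<d$. By Proposition \ref{prop:shift} we can apply Proposition \ref{prop:analytic} with $c=1/2$, which gives
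$$\Big(\frac k{108L}\Big)^{2k}\leq e^{-n}.$$
Since $\alpha(k)\leq L$, Lemma \ref{lem:convert} applies with $\beta=\alpha$ and $D=108$. It proves (i), and it also gives
\begin{equation}\label{eq:lcs}
\alpha(n)\leq1734\,L\Log^2(108L/n).
\end{equation}
If instead $k\geq d\geq n$, then $\alpha(n)\leq L$ and (\ref{eq:lcs}) still holds. Taking $w$ of length $\ell^{\loc}_{\SU(d)}(n)$, we obtain the second inequality of (ii).

The first inequality follows from Proposition \ref{prop:upper} (i), applied to a word realizing $\alpha(n)$, because $\|e^A-1\|\leq\|A\|$ for skew-Hermitian $A$.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $\delta_\infty$ be the supremum of the numbers $\delta$ such that infinitely many words satisfy
$$\sup_{d\geq2}\|w\|^{\loc}_{\SU(d)}\leq\exp(-|w|^\delta).$$
Then $\delta_\infty=1/s$. In particular, Elkasapy's conjecture $s=\log_\varphi2$ is equivalent to $\delta_\infty=\log_2\varphi$.
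\end{corollary}

\begin{proof}
By Theorem \ref{thm:lcs} (ii), the shortest non-trivial word for which the supremum is at most $e^{-n}$ has length $n^{s+o(1)}$. We conclude as in the proof of Corollary \ref{cor:exponents}.
\end{proof}

\begin{remark}
We have $\delta_{\SU(2)}\geq\delta_{\SU(3)}\geq\cdots\geq\delta_\infty$. We do not know whether $\delta_{\SU(d)}$ tends to $\delta_\infty$ as $d\to\infty$. Theorem C concerns the range $d\geq n$, whereas $\delta_{\SU(d)}$ is defined by letting $n$ tend to infinity with $d$ fixed.
\end{remark}

\subsection{Finite nilpotent quotients} The integral coordinates of subsection \ref{sub:chev} can be reduced modulo a prime. This gives Theorem D.

\begin{theorem}\label{thm:finite}
There is a constant $C$, depending only on $G\subseteq\U(N)$, such that every word $w$ of length $L\geq2$ survives in a finite $p$-group of order at most
$$\exp\big(C\ord_G(w)\log L\big),$$
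for some prime $p$. Consequently,
$$L^{1/s-o(1)}\leq\log R(L)\leq L^{\delta_G+o(1)}.$$
\end{theorem}

\begin{proof}
Let $k=\ord_G(w)$ and let $P(\mathbf s,\mathbf t)$ be a non-zero entry of $\theta_k(w)(b(\mathbf s),b(\mathbf t))$. By Lemma \ref{lem:integral} its coefficients are integers. By (\ref{eq:coef}), applied on the unit torus, they are at most $C_1(C_2L)^k$ in absolute value, with $C_1$ and $C_2$ as in the proof of Proposition \ref{prop:leading}.

A non-zero coefficient therefore has at most $Ck\log L$ prime divisors. So among the first $k+\lceil Ck\log L\rceil+1$ primes there is a prime $p>k$ which does not divide it. Since $k\leq CL$ by Corollary \ref{cor:word}, Chebyshev's bound for the $j$-th prime gives $\log p\leq C\log L$.

The reduction of $P$ modulo $p$ is non-zero and has degree $k<p$. Hence $P(\mathbf a,\mathbf b)\neq0$ for some $\mathbf a,\mathbf b\in\mathbb F_p^r$. Send $x$ to $\phi(\tau\mathbf a)$ and $y$ to $\phi(\tau\mathbf b)$. This defines a homomorphism from $F$ to the kernel of
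$$\GL_N\big(\mathbb F_p[\tau]/(\tau^{k+1})\big)\longrightarrow\GL_N(\mathbb F_p),$$
which is a group of order $p^{N^2k}$. By Lemma \ref{lem:integral}, the image of $w$ is non-trivial. This proves the first assertion.

If $w\neq1$ and $|w|\leq L$, then $\alpha_G(\ord_G(w))\leq L$. So $\ord_G(w)\leq L^{1/s_G+o(1)}$, and the upper bound for $R(L)$ follows from Theorem B.

The lower bound is the argument of \cite{BR,ET}. A nilpotent group of order at most $2^{k-1}$ has class less than $k$, so $R(\alpha(k))>2^{k-1}$. It remains to take the largest $k$ such that $\alpha(k)\leq L$, which is $L^{1/s+o(1)}$.
\end{proof}

\end{document}
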